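# A short proof of the singular volume formula on compact complex threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popovici's theorem expresses the volume of a line bundle on a compact complex manifold as the supremum of the masses $\int T_{ac}^n$ of its positive curvature currents. We give a short proof, for arbitrary singularities, on every compact complex manifold of dimension at most three. In higher dimension the proof needs a mass bound in degree $n-2$, so **it does not recover the full theorem for $n\ge4$**. We also prove, in every dimension, a bigness criterion whose hypothesis is weaker than that of Ji–Shiffman and Bonavero.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$, and let $L$ be a holomorphic line bundle on $X$. Put $\operatorname{vol}(L)=\limsup_k n!\,k^{-n}h^0(X,L^k)$. The main theorem of [Pop1] is

$$\operatorname{vol}(L)=\sup_T\int_X T_{ac}^n. \tag{1}$$

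Here $T$ runs over the positive curvature currents of singular metrics on $L$, and $\sup\emptyset=0$. Curves are projective, so we assume $n\ge2$.

### Previous results

Boucksom [Bou] proved (1) on Kähler manifolds. His argument also works under the *bounded mass property*, which says that $\int_X(\omega+dd^cv)^n$ is bounded over all smooth $\omega$-psh functions $v$. See [LMMW, Theorems 6.7–6.8], and [BGL, Theorem C] for a transcendental counterpart. This property holds on surfaces, but Xia and Zhang [XZ] showed that it fails on a Hopf threefold.

Without that property, the only argument I know, even for threefolds, is Popovici's. It constructs a new regularisation of currents from an atomisation lemma, effective generation and superadditivity of multiplier ideals, and Bergman kernels with derivatives. It then applies Bonavero's Morse inequalities.

### What is new

Write $\omega_v=\omega+dd^cv$ for a Hermitian form $\omega$, and consider the condition

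$$\sup\Big\{\int_X\omega_v^{n-2}\wedge\omega^2:\ v\in C^\infty(X),\ \omega_v\ge0\Big\}<\infty. \tag{M}$$

It does not depend on $\omega$, since any two Hermitian forms are comparable. It is trivial for $n=2$. **It always holds for $n=3$**, because the integral is constant when $dd^c\omega^2=0$, and such an $\omega$ exists [Gau]. It also follows from the bounded mass property, since $\omega_v^{n-2}\wedge\omega^2\le 2^n\omega_{v/2}^n$.

**Theorem A.** *Formula (1) holds whenever $X$ satisfies (M). In particular, it holds on every compact complex manifold of dimension at most three. On these manifolds, $L$ is big if and only if it has a positive curvature current with $\int_XT_{ac}^n>0$.*

Let $\theta$ be the curvature form of a smooth metric on $L$. Put

$$h(s)=\frac1{|s|\log^2|s|}\quad(s\le-3),\qquad h(-\infty)=0 .$$

Theorem A follows from two statements about the inequality of currents

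$$\theta+dd^cu\ \ge\ c\,h(u)\,\omega,\qquad u\le-4\ \text{ quasi-psh},\quad c>0. \tag{2}$$

**Theorem B.** *Assume (M). If the class of $\theta$ contains a positive current $T$ with $\int_XT_{ac}^n>0$, then (2) has a solution.*

**Theorem C.** *On any compact complex manifold, if (2) has a solution, then $X$ is Moishezon and $L$ is big.*

With a positive constant in place of $h(u)$, Theorem C is the criterion of Ji–Shiffman [JS] and Bonavero [Bon]. The proof of Theorem B applies to any closed real $(1,1)$-form $\theta$.

The function $h$ is small enough to be integrable against the mixed masses that occur (Lemma 1). It is also large enough to give cut-off functions with small gradient (Proposition 4). No multiplier ideals or Morse inequalities are used directly on $X$. Boucksom's formula is used only on a projective model, after $X$ has been shown to be Moishezon.

### What is not proved

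I do not prove (1) for $n\ge4$ without (M), nor the regularisation theorem [Pop1, Theorem 1.2]. Condition (M) enters only through Lemma 1.

I was also unable to verify the final gluing in [Pop1, §7]. The local functions there approximate Demailly approximants $\varphi_p$ with $p\ll m$. Approximants from different charts are known to agree only up to $O(1/p)$, whereas the asserted loss of positivity $C/m$ calls for agreement up to $O(1/m)$. I do not claim that the statements are false. Nothing from [Pop1] is used below.

## 2. Conventions and quoted results

We take $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that multiplying the metric of $L$ by $e^{-u}$ adds $dd^cu$ to its curvature. By [Gau], we may fix $\omega$ with $dd^c\omega^{n-1}=0$ and $-\omega/2\le\theta\le\omega/2$.

The function $h$ is increasing, Lipschitz and log-convex, hence convex. It satisfies

$$h\le1,\qquad h(2s)\ge h(s)/8,\qquad \sum_{i\ge2}2^ih(-2^i)<\infty.$$

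We use the following results.

1. **Approximation** (Demailly and Boucksom; [Bou, Theorem 2.6 and Corollary 2.7], arXiv numbering). If $T=\theta+dd^c\varphi\ge0$ on a compact complex manifold, there are functions $\varphi_j\to\varphi$ (pointwise) with analytic singularities such that $\theta+dd^c\varphi_j\ge-o(1)\,\omega$ and $(\theta+dd^c\varphi_j)_{ac}\to T_{ac}$ almost everywhere.
2. **Cherrier's theorem** [Che]. On a compact Hermitian manifold $(Y,\gamma)$, given $\lambda>0$ and a smooth positive volume form $\nu$, there is a smooth $v$ with $\gamma+dd^cv>0$ and $(\gamma+dd^cv)^n=e^{\lambda v}\nu$.
3. **Stability** [DK, Theorem 0.2]. If psh functions $\phi_k$ converge in $L^1_{loc}$ to a smooth function $\phi$, then $e^{-\phi_k}\to e^{-\phi}$ in $L^2_{loc}$.
4. **The projective case** [Bou, Theorem 1.2]. Formula (1) holds on projective manifolds.

We also use textbook facts: Hironaka's resolution of singularities, compactness and uniform exponential integrability of normalised $\omega$-psh functions, and the Bochner–Kodaira inequality.

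We write $\max_\eta$ for the regularised maximum [Dem, I.5.18]. It lies between $\max$ and $\max+\eta$, and it ignores any argument that is $2\eta$ below the largest one. Its $dd^c$ dominates a convex combination of the $dd^c$ of the remaining arguments.

## 3. Proof of Theorem B

Call an $\omega$-psh function *tame* if it is smooth outside a proper analytic set $Z$, possibly empty, and tends to $-\infty$ along $Z$. Products of the associated forms are integrated over $X\setminus Z$.

For semipositive $(1,1)$-forms $\alpha_i$ and a fixed smooth form $\Gamma$ of complementary bidegree, we have

$$|\alpha_1\wedge\dots\wedge\alpha_j\wedge\Gamma|\le C_\Gamma\,\alpha_1\wedge\dots\wedge\alpha_j\wedge\omega^{n-j}. \tag{3}$$

**Lemma 1.** *Assume (M). There is a constant $C_0$ such that every tame $v\le-4$ satisfies*

$$\text{(a)}\ \int\omega_v^{n-2}\wedge\omega^2\le C_0,\qquad\quad \text{(b)}\ \int h(v)\,\omega_v^{n-1}\wedge\omega\le C_0 .$$

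*Proof.* For $t\ge4$, put $f=\max_{1/2}(v,-t-1)$. This function is smooth and $\omega$-psh, equals $v$ on $\{v>-t\}$, and satisfies $|f|\le t+1$. Applying (M) to $f$ and letting $t\to\infty$ gives (a).

By Stokes' theorem,

$$\int_X\omega_f^{n-1}\wedge\omega=\int_X\omega_f^{n-2}\wedge\omega^2+\int_Xf\,dd^c(\omega_f^{n-2}\wedge\omega).$$

Since $d\omega_f=d\omega$, inequality (3) gives

$$|dd^c(\omega_f^{n-2}\wedge\omega)|\le C(\omega+\omega_f)^{n-2}\wedge\omega^2.$$

The right side has bounded integral, by (M) applied to $f/2$. Hence $\int_{\{v>-t\}}\omega_v^{n-1}\wedge\omega\le Ct$. Summing over the sets $\{-2^{i+1}<v\le-2^i\}$ gives (b). ∎

Fix a number $V$ with $0<V<\int_XT_{ac}^n$.

**Lemma 2.** *Let $\nu$ be a smooth positive volume form of mass one. Along a sequence $\varepsilon\to0$, there are tame functions $w_\varepsilon$ with $\sup w_\varepsilon=-4$ such that*

$$\beta_\varepsilon:=\theta+\varepsilon\omega+dd^cw_\varepsilon\ge0,\qquad \beta_\varepsilon^n\ge V e^{\sqrt\varepsilon\,w_\varepsilon}\,\nu\quad\text{off the poles.}$$

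*Proof.* **A Hermitian model.** Write $T=\theta+dd^c\varphi$ with $\varphi\le-1$. Take approximants $\varphi_\varepsilon\le0$ as in §2, with $\theta+dd^c\varphi_\varepsilon\ge-\varepsilon\omega/3$. Resolve their singularities by blow-ups $Y=Y_\varepsilon\to X$ over the polar set. We omit pull-backs from the notation.

There is an effective exceptional divisor $E$ with a smooth metric such that $|s_E|\le1$ and $\omega-\delta c_1(E)>0$ on $Y$ for all small $\delta>0$ (see [Bou, Lemma 2.9]). Add a tiny positive multiple of $\log|s_E|^2$ to $\varphi_\varepsilon$. Then the form

$$\gamma=\theta+\varepsilon\omega+dd^c\varphi_\varepsilon$$

extends across the poles to a Hermitian form on $Y$, with

$$\gamma\ge\varepsilon\omega/3,\qquad d\gamma=\varepsilon\,d\omega.$$

If the multiples decrease fast enough, we still have $\varphi_\varepsilon\to\varphi$ and $\gamma\to T_{ac}$ almost everywhere.

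**The equation.** For a smooth $\gamma$-psh function $v$ on $Y$, put $m(v)=\sup(\varphi_\varepsilon+v)+4$. Then

$$v\le m(v)-\varphi_\varepsilon-4. \tag{4}$$

The supremum of a $\gamma$-psh function exceeds its mean by a bounded amount. Thus (4) gives $\sup v\le m(v)+C_\varepsilon$, with $C_\varepsilon$ independent of $v$.

Put $\lambda=\sqrt\varepsilon$, and choose $0<\eta\le1$ with $\eta\, e^{\lambda C_\varepsilon}\int_Y\gamma^n\le\varepsilon$. By Cherrier's theorem, we can solve

$$\beta:=\gamma+dd^cv>0,\qquad \beta^n=e^{\lambda v}(\nu+\eta\gamma^n).$$

Set $m=m(v)$ and $w_\varepsilon=\varphi_\varepsilon+v-m$. This function is tame, and $\beta^n\ge e^{\lambda m}e^{\lambda w_\varepsilon}\nu$. It remains to show that $e^{\lambda m}\ge V$ for small $\varepsilon$.

Suppose instead that $e^{\lambda m}<V$ along a subsequence. Uniform exponential integrability and Hölder's inequality give $\int e^{-\lambda\varphi_\varepsilon}\nu\le1+o(1)$. So by (4),

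$$\int_Y\beta^n\le e^{\lambda m}\Big(\int_X e^{-\lambda\varphi_\varepsilon}\nu+\varepsilon\Big)\le V+o(1). \tag{5}$$

**Almost conservation of mass.** At a minimum point of $v$,

$$\gamma^n\le\beta^n\le Ce^{\lambda v}\varepsilon^{-n}\gamma^n.$$

Hence $v\ge-C\lambda^{-1}|\log\varepsilon|$ everywhere. Also $m\le C/\lambda$, by our assumption. Put

$$\tilde v={\max}_1(v,\ m+1/\lambda),\qquad \tilde\beta=\gamma+dd^c\tilde v>0.$$

Then $0\le\tilde v-v\le C\lambda^{-1}|\log\varepsilon|$. By (4), $\tilde\beta=\gamma$ on $\{\varphi_\varepsilon>-1/\lambda\}$. Fatou's lemma therefore gives

$$\liminf\int_Y\tilde\beta^n\ge\int_XT_{ac}^n>V. \tag{6}$$

On the other hand, by Stokes' theorem,

$$\int_Y\tilde\beta^n-\int_Y\beta^n=\sum_{i=0}^{n-1}\int_Y(\tilde v-v)\,dd^c(\beta^i\wedge\tilde\beta^{n-1-i}).$$

Since $d\beta=d\tilde\beta=\varepsilon\,d\omega$, inequality (3) bounds each $dd^c(\cdots)$ by

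$$C\varepsilon\,(\omega+\beta+\tilde\beta)^{n-2}\wedge\omega^2.$$

We have $\omega+\beta+\tilde\beta\le3\omega_f$ for the tame function $f=(2\varphi_\varepsilon+v+\tilde v)/3$. By Lemma 1(a), the two masses differ by $O(\sqrt\varepsilon\,|\log\varepsilon|)$. This contradicts (5) and (6). ∎

The rest of the proof is a weighted version of Chiose's method [Chi], using the Cauchy–Schwarz argument of [Pop2].

**Proof of Theorem B.** Let $\mathcal P$ be the set of $\theta$-psh functions $w\le-4$ with $\int_X w\,\omega^n\ge-C_1$. Choose $C_1$ so large that $\mathcal P$ contains every $\theta$-psh function with supremum $-4$. The set $\mathcal P$ is convex and compact in $L^1$.

Let $\mathcal G$ be the convex cone of smooth, strictly positive, $dd^c$-closed $(n-1,n-1)$-forms.

*Step 1: one test form.* Fix $G\in\mathcal G$ and put $\mu=\omega\wedge G$. Let $w_0$ minimise $\int h(w)\mu$ over $\mathcal P$, and let $I>0$ be the minimum. Since $h(w_0)$ is bounded and upper semicontinuous, there is a smooth $g>h(w_0)$ with $\int g\mu\le2I$. Apply Lemma 2 to $\nu=g\mu/\int g\mu$.

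Diagonalising $\beta_\varepsilon$ with respect to $\omega$ gives the pointwise inequality of densities

$$(\beta_\varepsilon\wedge G)\,(\beta_\varepsilon^{n-1}\wedge\omega)\ge\tfrac1n\,\beta_\varepsilon^n\,\mu .$$

By Cauchy–Schwarz,

$$\Big(\int\beta_\varepsilon\wedge G\Big)\Big(\int h(w_\varepsilon)\,\beta_\varepsilon^{n-1}\wedge\omega\Big)\ge\frac V{2nI}\Big(\int\sqrt{e^{\sqrt\varepsilon w_\varepsilon}\,h(w_\varepsilon)\,h(w_0)}\ \mu\Big)^2 .$$

The first factor on the left is at most $\int_X(\theta+\varepsilon\omega)\wedge G$. The second is at most $C_0$, by Lemma 1(b).

Along a subsequence, $w_\varepsilon\to w\in\mathcal P$ almost everywhere. By dominated convergence and log-convexity of $h$, the integral on the right tends to

$$\int\sqrt{h(w)h(w_0)}\,\mu\ \ge\ \int h\Big(\frac{w+w_0}2\Big)\mu\ \ge\ I .$$

Hence $\int\theta\wedge G\ge aI$, where $a=V/(2nC_0)$ does not depend on $G$.

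*Step 2: all test forms at once.* The function

$$\Phi(w,G)=\int_X\big(\theta-a\,h(w)\,\omega\big)\wedge G$$

is continuous and concave in $w\in\mathcal P$, and linear in $G$. Step 1 says that $\max_w\Phi(w,G)\ge0$ for each $G$. By the minimax theorem [Sio], a single $w\in\mathcal P$ satisfies $\Phi(w,G)\ge0$ for all $G\in\mathcal G$.

*Step 3: Lamari's duality* [Lam]. We recall the argument, since our form is not smooth. The space of real $dd^c$-closed $(n-1,n-1)$-forms contains the interior point $\omega^{n-1}$ of the positive cone. By Hahn–Banach, $\Phi(w,\cdot)$ extends from this space to a positive $(1,1)$-current $S$.

The current $S-\theta+a\,h(w)\omega$ vanishes on $\ker dd^c$. The operator $dd^c$ has closed range in top-degree forms, because $f\mapsto dd^c(f\omega^{n-1})$ is elliptic. So this current equals $dd^cu_1$ for some distribution $u_1$. Thus

$$\theta+dd^cu_1\ge a\,h(w)\,\omega.$$

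In particular $u_1$ is $\theta$-psh, and we may assume $u_1\le-4$.

Put $u=(u_1+w)/2$. Since $w\ge2u$,

$$\theta+dd^cu\ge\tfrac a2\,h(2u)\,\omega\ge\tfrac a{16}\,h(u)\,\omega. \qquad∎$$

## 4. Proof of Theorem C

In this section $n$ is arbitrary, (M) is not assumed, and $u$ satisfies (2).

We first smooth $u$, following Błocki and Kołodziej [BK]. No positivity needs to be preserved where the approximant is very negative.

**Lemma 3.** *For large $j$ there are smooth $\omega$-psh functions $u_j$, with $u\le u_j\le-3$ and $u_j\to u$ pointwise, such that*

$$\theta+dd^cu_j\ge\tfrac c2\,h(u_j)\,\omega\quad\text{on }\{u_j>-j\}.$$

*Proof.* Take finitely many coordinate balls $B_a'\Subset B_a$ such that the $B'_a$ cover $X$. We require each $\overline{B_a}$ to lie in a chart where $\theta=dd^c\rho_a$ with $\rho_a\le0$ smooth.

Let $u_{a,r}$ be the convolution of $u$ with a radial kernel of radius $r$ in that chart. Then $u-O(r)\le u_{a,r}\le-4$. By (2) and Jensen's inequality,

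$$\theta+dd^cu_{a,r}\ge\big(c\,h(u_{a,r})-O(r)\big)\omega. \tag{7}$$

*Claim.* For fixed $A$, we have $u_{a,r}-u_{b,r}=O(1/|\log r|)$ uniformly on $\overline{B_a}\cap\overline{B_b}\cap\{u_{a,r}\ge-A\}$.

Let $x$ lie in this set, and work in chart $a$. Both $u_{a,r}(x)$ and $u_{b,r}(x)$ are averages of $u$ against probability densities of size $O(r^{-2n})$. These densities are supported in $B(x,s)$, where $s$ is a fixed multiple of $r$.

Put $\phi=u+\rho_a$ and $M(t)=\max_{\overline B(x,t)}\phi$. The function $M$ is convex in $\log t$ and nonpositive, and $M(s)\ge-A-C$. Hence

$$M(3s)-M(s)=O(1/|\log r|).$$

Choose $y\in\overline B(x,s)$ with $\phi(y)=M(s)$. On $B(y,2s)\supset B(x,s)$, the function $M(3s)-\phi$ is nonnegative. By the submean inequality, its mean there is at most $M(3s)-M(s)$. So both averages of $\phi$ are within $O(1/|\log r|)$ of $M(3s)$. The two averages of $\rho_a$ differ by $O(r)$, and the claim follows.

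Now choose smooth functions $\tau_a:\overline{B_a}\to[-1,1]$, equal to $1$ on $B'_a$ and to $-1$ near $\partial B_a$. Given $j$, take $\eta\le1/j$ small and then $r\le 1/j$ small. Set

$$u_j(x)={\max}_{\eta/4}\Big(-j-1,\ \big(u_{a,r}(x)+\eta\tau_a(x)\big)_{a:\,x\in B_a}\Big).$$

Near $\partial B_a$, the $a$-th argument is ignored. Indeed, either $u_{a,r}<-j-2$, or the claim puts that argument at least $\eta$ below the $b$-th one, where $x\in B'_b$. So $u_j$ is smooth.

On $\{u_j>-j\}$ the constant is ignored, and each remaining argument satisfies $u_{a,r}\ge u_j-2\eta$. By (7),

$$\theta+dd^cu_j\ge\big(c\,h(u_j)-O(\eta+r)\big)\omega$$

there. Since $h(u_j)\ge h(-j)>0$ on this set, the required bound holds for small $\eta$ and $r$. The other assertions follow directly from (7) and the definition of $u_j$. ∎

Put

$$F(s)=s+\frac{c}{2\log|s|},\qquad \psi=F(u),\qquad \psi_j=F(u_j),\qquad \ell_j=\log\log|u_j|.$$

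We have $F'=1+\frac c2h$ and $F''\ge\frac c2(s\log|s|)^{-2}$. Moreover,

$$\theta+dd^c\psi_j=F'(u_j)(\theta+dd^cu_j)-\tfrac c2h(u_j)\,\theta+F''(u_j)\,du_j\wedge d^cu_j.$$

Therefore

$$\theta+dd^c\psi_j\ge\tfrac c4\,h(u_j)\,\omega+\tfrac c2\,d\ell_j\wedge d^c\ell_j\quad\text{on }\{u_j>-j\}. \tag{8}$$

On all of $X$ we have $dd^c\psi_j\ge-C\omega$ and $\psi\le\psi_j\le C$. Letting $j\to\infty$ gives $\theta+dd^c\psi\ge\frac c4h(u)\omega$.

Next we show that Hörmander's estimate holds, although $X$ is not known to be Kähler. We use the standard device of solving $\bar\partial$ up to a small error.

**Proposition 4.** *Let $k\ge1$, and let $f$ be a smooth $\bar\partial$-closed $L^k$-valued $(n,1)$-form with*

$$N^2:=\int_X|f|_\omega^2\,h(u)^{-1}e^{-k\psi}\,\omega^n<\infty.$$

*Then $f=\bar\partial v$ for some $v$ with $\int_X|v|^2_\omega\, e^{-k\psi}\omega^n\le CN^2/k$. The constant $C$ is independent of $k$ and $f$.*

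*Proof.* Interpolate between $\theta+dd^c\psi_j$ and $\omega$ by a cut-off supported in $\{u_j>-j\}$. This gives a Hermitian form $\beta_j$ on $X$ that equals the Kähler form $\theta+dd^c\psi_j$ on $U_j=\{u_j>-j+1\}$. It satisfies

$$\beta_j\ge C^{-1}h(u)\,\omega,\qquad\int_X\beta_j\wedge\omega^{n-1}\le C. \tag{9}$$

The second bound holds because $\beta_j\le C\omega+dd^c\psi_j$ and $dd^c\omega^{n-1}=0$.

Fix a smooth $\xi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Put

$$\chi_j=\xi\big(\ell_j/\log\log(j-1)\big).$$

Then $\chi_j$ has compact support in $U_j$, and $\chi_j\to1$ almost everywhere. By (8), $\sup|d\chi_j|_{\beta_j}\to0$.

Take norms and adjoints with respect to $\beta_j$ and the weight $e^{-k\psi_j}$. For $(n,0)$-forms, the density $|\cdot|_\beta^2\beta^n$ does not depend on $\beta$. For $(n,1)$-forms, it is decreasing in $\beta$ and homogeneous of degree $-1$. So (9) and dominated convergence give

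$$\|f\|\le CN,\qquad\|(1-\chi_j)f\|\to0.$$

Let $g$ be a smooth $\bar\partial$-closed $(n,1)$-form. The Bochner–Kodaira inequality on $U_j$, applied to $\chi_jg$, gives

$$\sqrt k\,\|\chi_jg\|\le C\|\bar\partial^*g\|+o(1)\|g\|.$$

Hence there are $\delta_j\to0$, independent of $g$, such that

$$|\langle f,g\rangle|\le Ck^{-1/2}N\,\|\bar\partial^*g\|+\delta_j\|g\|.$$

This extends to every smooth $g$. Indeed, the Hodge projection onto $\ker\bar\partial$ preserves $\langle f,g\rangle$ and $\bar\partial^*g$, and it does not increase $\|g\|$. By Hahn–Banach,

$$f=\bar\partial v_j+e_j,\qquad\|v_j\|\le Ck^{-1/2}N,\qquad\|e_j\|\le\delta_j .$$

Since $\beta_j\le(\operatorname{tr}_\omega\beta_j)\,\omega$, Cauchy–Schwarz and (9) give

$$\int_X|e_j|_\omega\,\omega^n\le C_k\,\|e_j\|\Big(\int_X\beta_j\wedge\omega^{n-1}\Big)^{1/2}\longrightarrow0 .$$

A subsequence of the $v_j$ converges weakly in unweighted $L^2$, and its limit $v$ solves $\bar\partial v=f$.

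For each $A$, the forms $v_je^{-k\max(\psi_j,-A)/2}$ converge weakly to $ve^{-k\max(\psi,-A)/2}$. Lower semicontinuity of the norm, followed by $A\to\infty$, gives the estimate. ∎

**Proof that $X$ is Moishezon.** We construct peak sections by the usual rescaling, at a Lebesgue point.

Put $S=\theta+dd^c\psi$. Note that $1/h(u)\le Cu^2$ lies in $L^2$. By Lebesgue's differentiation theorem, we can choose a point $x$ such that:

- $u(x)>-\infty$, and $x$ is an $L^2$-Lebesgue point of $1/h(u)$;
- $S_{ac}(x)>0$, and the mass of $S-S_{ac}(x)$ on $B(x,r)$ is $o(r^{2n})$.

Choose coordinates $z$ centred at $x$ with $S_{ac}(x)=dd^c|z|^2$. Trivialise $L$ near $x$, and let $\phi$ be the local psh weight of the metric with curvature $S$. Put $\zeta=\sqrt k\,z$ and fix $R>1$. Below, $B_t$ denotes $\{|\zeta|<t\}$.

The functions $q_k=k\phi(\zeta/\sqrt k)-|\zeta|^2$ satisfy $dd^cq_k\to0$ in mass on $B_{5R}$. It follows that there are holomorphic functions $g_k$ with

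$$\phi_k:=k\phi(\zeta/\sqrt k)-2\operatorname{Re}g_k\longrightarrow|\zeta|^2\quad\text{in }L^1(B_{3R}).$$

To see this, subtract from $q_k$ the Newtonian potential of $\Delta q_k|_{B_{5R}}$, which tends to $0$ in $L^1(B_{5R})$. The remainder is harmonic, so its $dd^c$ tends to $0$ smoothly on $B_{4R}$. By the local $dd^c$-lemma with estimates, the remainder is pluriharmonic on $B_{3R}$ up to an error $o(1)$.

By the stability result in §2, $e^{-\phi_k}\to e^{-|\zeta|^2}$ in $L^2(B_{2R})$. By Hartogs' lemma, $\phi_k\le2$ on $B_1$ for large $k$.

Let $\chi$ be a cut-off function supported in $B_2$ and equal to $1$ on $B_1$. For $P\in\{1,\zeta_1,\dots,\zeta_n\}$, consider the smooth section

$$s_P=\chi(\zeta/R)\,P(\zeta)\,e^{g_k}\,d\zeta_1\wedge\dots\wedge d\zeta_n$$

of $K_X\otimes L^k$. For $f=\bar\partial s_P$, the quantity $N$ of Proposition 4 satisfies

$$\frac{N^2}k\le C\int_{B_{2R}\setminus B_R}|P|^2\,h(u)^{-1}e^{-\phi_k}\,dV(\zeta).$$

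Both $h(u)^{-1}$ and $e^{-\phi_k}$ converge in $L^2(B_{2R})$. So

$$\limsup_{k\to\infty}\frac{N^2}k\le\frac C{h(u(x))}\int_{|\zeta|>R}|P|^2e^{-|\zeta|^2}dV(\zeta),$$

and the right side tends to $0$ as $R\to\infty$.

Proposition 4 now gives global holomorphic sections $\sigma_P=s_P-v_P$. On $B_1$ they have the form

$$\sigma_P=(P+r_P)\,e^{g_k}\,d\zeta_1\wedge\dots\wedge d\zeta_n.$$

Here $r_P$ is holomorphic, and it is arbitrarily small in $L^2(B_1)$ if we take first $R$ and then $k$ large. By Cauchy's estimates, the $n$ meromorphic functions $\sigma_{\zeta_i}/\sigma_1$ have independent differentials at $x$. They are therefore algebraically independent, and $X$ is Moishezon.

**Proof that $L$ is big.** A Moishezon manifold has a smooth projective modification [Moi]. Pull-back under a modification identifies the spaces $H^0(X,L^k)$. It also identifies the singular metrics of positive curvature, and it preserves $\int T_{ac}^n$.

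By the projective case, **formula (1) therefore holds on every Moishezon manifold**. The current in (2) has positive mass $\int T_{ac}^n$, so $L$ is big. ∎

## 5. Proof of Theorem A

If both sides of (1) vanish, there is nothing to prove. If the left side is positive, then $L$ is big, so $X$ is Moishezon. If the right side is positive, then $X$ is Moishezon by Theorems B and C. In either case, (1) holds by the last paragraph of §4. ∎

## References

- [BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).
- [Bon] L. Bonavero, *Inégalités de Morse holomorphes singulières*, J. Geom. Anal. 8 (1998).
- [Bou] S. Boucksom, *On the volume of a line bundle*, Internat. J. Math. 13 (2002); arXiv:math/0201031.
- [BGL] S. Boucksom, V. Guedj, C. H. Lu, *Volumes of Bott–Chern classes*, arXiv:2406.01090.
- [Che] P. Cherrier, *Équations de Monge–Ampère sur les variétés hermitiennes compactes*, Bull. Sci. Math. 111 (1987).
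- [Chi] I. Chiose, *The Kähler rank of compact complex manifolds*, J. Geom. Anal. 26 (2016).
- [Dem] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.
- [DK] J.-P. Demailly, J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. 34 (2001).
- [Gau] P. Gauduchon, *Le théorème de l'excentricité nulle*, C. R. Acad. Sci. Paris 285 (1977).
- [JS] S. Ji, B. Shiffman, *Properties of compact complex manifolds carrying closed positive currents*, J. Geom. Anal. 3 (1993).
- [Lam] A. Lamari, *Courants kählériens et surfaces compactes*, Ann. Inst. Fourier 49 (1999).
- [LMMW] B. Liu, X. Ma, G. Marinescu, H. Wang, *Heat kernel asymptotics for sequences of holomorphic line bundles*, arXiv:2612.02019.
- [Moi] B. Moishezon, *On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions*, Amer. Math. Soc. Transl. 63 (1967).
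- [Pop1] D. Popovici, *Regularisation of currents with mass control and singular Morse inequalities*, J. Differential Geom. 80 (2008); arXiv:math/0603738.
- [Pop2] D. Popovici, *Sufficient bigness criterion for differences of two nef classes*, Math. Ann. 364 (2016); arXiv:1405.2518.
- [Sio] M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958).
- [XZ] M. Xia, K. Zhang, *A counterexample to the bounded mass property*, arXiv:2608.21053.
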